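\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmc}{\mathrm{c}}
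\newcommand{\rmd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\theta}{\vartheta}

\title[The Characteristic Leaf Correspondence]{An Elementary Proof of the Characteristic Leaf Correspondence for Contact Dual Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Characteristic Leaf Correspondence Theorem of Blaga, Salazar, Tortorella and Vizman, using Hamiltonian vector fields and Darboux's theorem in place of Atiyah forms and Dirac--Jacobi calculus.
One clause of the original statement is false: at contact leaves, two arbitrarily prescribed transversals need not be anti-isomorphic.
We give a counterexample, prove a corrected form of this clause, and prove the rest of the theorem as stated.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Weinstein~\cite[Section~8]{We83} showed that the two legs of a full symplectic dual pair with connected fibers have the same space of symplectic leaves, and that corresponding leaves have anti-isomorphic transverse structures.
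The counterpart for Jacobi manifolds, whose leaves are either contact or locally conformal symplectic (l.c.s.), is the Characteristic Leaf Correspondence of Blaga, Salazar, Tortorella and Vizman~\cite{BSTV}.
Its three parts~\cite[Theorems~5.4, 5.5 and~5.14]{BSTV} concern (I) the leaves of the two legs, (II) the structures on these leaves, and (III) the structures transverse to them.
The purpose of this paper is to prove it by elementary means.
All comments on~\cite{BSTV}, and all statement numbers, refer to its arXiv version.

\medskip
{\bf Earlier proofs.}
In~\cite{BSTV} the definition of a contact dual pair is first translated into an orthogonality relation for a symplectic Atiyah form, and then into an identity between pull-backs of Dirac--Jacobi structures.
Part~I also uses a result of Blaom~\cite[Appendix~E]{Bl} on singular foliations, and Part~III uses a uniqueness theorem for transverse structures, quoted from~\cite{Vi}.
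Schnitzer and Tortorella~\cite[Section~7]{ST} extended the correspondence to weak dual pairs, again by Dirac--Jacobi methods.
They compare transverse structures up to a gauge transformation, and remove this transformation for suitably chosen transversals when the legs are Jacobi manifolds (see~\cite[Theorem~7.12]{ST} and the corollary following it).

\medskip
{\bf The present proof.}
We use none of these tools.
The fibers of each map in a dual pair are spanned by the Hamiltonian vector fields of sections pulled back along the other map.
Part~I follows by looking at the flows of these vector fields, and Part~II by evaluating each side of the claimed identities on them.
For Part~III we take a Lagrangian submanifold lying over the two transversals, and move it along a Reeb flow until the contact form vanishes on it.
It is then the graph of an anti-isomorphism.
Apart from standard calculus on manifolds, the only inputs are Darboux's theorem and Kirillov's description of the leaves, which is needed to state the result.

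Some of the ideas are not new.
The description of the fibers is~\cite[Proposition~3.2]{BSTV}, and we reprove it.
Viewing the leaves upstairs as preimages of the leaves downstairs follows~\cite{Bl,BSTV}.
Comparing the legs through a Lagrangian submanifold goes back to the symplectic case~\cite{We83}, and restricting a dual pair to transversals is a device of~\cite{FM,ST}.

\medskip
{\bf A correction.}
Part~III is stated in~\cite{BSTV} for an arbitrary pair of transversals.
For l.c.s.~leaves we prove exactly this statement.
For contact leaves it is false, as Example~\ref{ex:counterexample} shows.
There we prove two statements in its place: every transversal on one side is anti-isomorphic to some transversal on the other, and two arbitrary transversals are anti-isomorphic up to the gauge transformation defined by a single function.
The latter says that the transverse Poisson structures are anti-isomorphic and that their homogeneity vector fields differ by a Hamiltonian vector field.
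Parts~I and~II are proved without any change.

\medskip
{\bf Structure of the paper.}
Section~\ref{sec:review} fixes conventions.
Section~\ref{sec:CDPs} describes the fibers of a contact dual pair.
Section~\ref{sec:correspondence} states and proves the three parts of the correspondence, and contains the counterexample.

\section{Background on Contact and Jacobi Geometry}
\label{sec:review}

This section collects the definitions and standard facts that enter the statements.
We work with line bundles, in the notation of~\cite{BSTV}.

\subsection{Jacobi Manifolds}

A \emph{Jacobi manifold} $(N,L,\{-,-\})$ consists of a line bundle $L\to N$ and a Lie bracket on $\Gamma(L)$ which is a first order differential operator in each argument.
A section $\lambda$ defines a derivation $\Delta_\lambda:=\{\lambda,-\}$ of $L$, whose symbol is the \emph{Hamiltonian vector field} $\calX_\lambda$:
\begin{equation}
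\label{eq:Leibniz}
\{\lambda,g\mu\}=\calX_\lambda(g)\mu+g\{\lambda,\mu\},\qquad g\in C^\infty(N),\ \mu\in\Gamma(L).
\end{equation}
The values of $\Delta_\lambda$ and $\calX_\lambda$ at a point $y$ depend only on the jet $j^1_y\lambda$.
A \emph{Jacobi morphism} is a fiberwise invertible line bundle map $\Phi$ such that the pull-back of sections $\Phi^\ast$ preserves brackets.
By the Jacobi identity, the flow of $\Delta_\lambda$ consists of local Jacobi automorphisms, and it covers the flow of $\calX_\lambda$.

\begin{proposition}[Kirillov~\cite{Ki}]
\label{prop:Kirillov}
The singular distribution $\calC$ spanned by the Hamiltonian vector fields is integrable.
Its leaves, the \emph{characteristic leaves}, are the classes of points that can be joined by finite chains of Hamiltonian flow lines.
An odd-dimensional leaf $\calS$ carries an $L|_\calS$-valued contact form $\theta_\calS$, determined by
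\begin{equation}
\label{eq:contact_leaf}
\theta_\calS(\calX_\lambda)=\lambda|_\calS.
\end{equation}
An even-dimensional leaf $\calS$ carries an l.c.s.~structure, that is, a flat connection $\nabla$ on $L|_\calS$ and a non-degenerate $\rmd_\nabla$-closed form $\omega\in\Omega^2(\calS;L|_\calS)$, determined by
\begin{equation}
\label{eq:lcs_leaf}
\nabla_{\calX_\lambda}\mu=\omega(\calX_\lambda,\calX_\mu)=\{\lambda,\mu\}|_\calS.
\end{equation}
\end{proposition}

The order of $\lambda$ and $\mu$ in the first term of~\eqref{eq:lcs_leaf} is forced by~\eqref{eq:Leibniz}, and it is the one used in the proof of~\cite[Theorem~5.5]{BSTV}.

\subsection{Contact Manifolds}

Let $(M,\calH)$ be a contact manifold, with contact form $\theta:TM\to L:=TM/\calH$ and curvature $\rmc_\calH(X,Y):=\theta[X,Y]$ on $\calH$.
Each $a\in\Gamma(L)$ equals $\theta(\calX_a)$ for a unique contact vector field $\calX_a$, and $\{a,b\}:=\theta[\calX_a,\calX_b]$ is a Jacobi bracket with these Hamiltonian vector fields.

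A local frame $e$ of $L$ turns sections into functions and $\theta$ into an ordinary contact form, with Reeb vector field $E=\calX_e$.
Then $\rmc_\calH=-\rmd\theta|_\calH$, the Lie derivative of $\theta$ along $\calX_a$ is $E(a)\theta$, and Cartan's formulas give
\begin{equation}
\label{eq:contact_formulas}
a=\theta(\calX_a),\qquad \rmd a=E(a)\theta-\iota_{\calX_a}\rmd\theta,\qquad \Delta_a=\calX_a-E(a).
\end{equation}

\subsection{Transverse Structures}

Let $(N,L,\{-,-\})$ be a Jacobi manifold.
A submanifold $Q\subset N$ inherits, at each $y\in Q$, the subspace
\begin{equation}
\label{eq:transverse}
\calL_{Q,y}:=\left\{\big((\Delta_\lambda)_y,\,j^1_y(\lambda|_Q)\big):\lambda\in\Gamma(L),\ \calX_{\lambda,y}\in T_yQ\right\}\subset D_y(L|_Q)\oplus J^1_y(L|_Q),
\end{equation}
where $D_y$ denotes derivations at $y$.
This is the family written ${I_Q}^!\operatorname{Gr}\mathcal J$ in~\cite{BSTV}.
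Its \emph{opposite} $-\calL_Q$ is obtained by changing the sign of the jet component.
A line bundle isomorphism $\Psi$ transports derivations and jets, and we denote this action by $\bbD\Psi$.

A \emph{transversal} at a point $y$ of a leaf $\calS$ is a germ at $y$ of a submanifold $Q$ with $T_yQ\oplus T_y\calS=T_yN$, and $\calL_Q$ is its \emph{transverse structure}.
Given transversals $Q_1$ at $x_1$ and $Q_2$ at $x_2$ in two Jacobi manifolds, an \emph{identification} is a germ of line bundle isomorphism $\Psi:L_1|_{Q_1}\to L_2|_{Q_2}$ covering a diffeomorphism that sends $x_1$ to $x_2$.
The transversals are \emph{anti-isomorphic} if $\bbD\Psi(\calL_{Q_1})=-\calL_{Q_2}$ for some identification $\Psi$.

In a frame of $L|_Q$, a derivation at $y$ is a pair $(v,h)\in T_yQ\oplus\bbR$, acting by $g\mapsto v(g)+hg(y)$, and a jet is a pair $(r,\alpha)\in\bbR\oplus T_y^\ast Q$.
A function $f\in C^\infty(Q)$ defines the \emph{gauge transformation}
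\begin{equation}
\label{eq:gauge}
\calR_f(v,h;\,r,\alpha):=(v,h;\,r+\rmd f(v),\,\alpha-h\,\rmd f).
\end{equation}

\section{Contact Dual Pairs}
\label{sec:CDPs}

This section recalls the definition of a contact dual pair and proves the one property on which the three parts of the correspondence rest.
Consider Jacobi morphisms
\begin{equation}
\label{eq:CDP}
\begin{tikzcd}
(M_1,L_1,\{-,-\}_1)&(M,\calH)\arrow[l, swap, "\Phi_1"]\arrow[r, "\Phi_2"]&(M_2,L_2,\{-,-\}_2)
\end{tikzcd}
\end{equation}
covering maps $\varphi_i:M\to M_i$.
Put $\calH_i:=\calH\cap\ker T\varphi_i$, $\calP_i:=\Phi_i^\ast\Gamma(L_i)$ and $\calP:=\calP_1+\calP_2$.

\begin{definition}[{\cite[Definition~3.1]{BSTV}}]
\label{def:CDP}
Diagram~\eqref{eq:CDP} is a \emph{contact dual pair} if
\begin{enumerate}[label=(\roman*)]
\item\label{it:transverse} $\calH+\ker T\varphi_i=TM$ for $i=1,2$,
\item\label{it:commute} $\{\calP_1,\calP_2\}=0$,
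\item\label{it:orthogonal} $\calH_1^\perp=\calH_2$, where $\perp$ is taken in $(\calH,\rmc_\calH)$.
\end{enumerate}
It is \emph{full} if $\varphi_1$ and $\varphi_2$ are surjective submersions.
\end{definition}

\begin{lemma}
\label{lem:fibers}
Let~\eqref{eq:CDP} be a full contact dual pair.
For $a=\Phi_1^\ast\lambda_1+\Phi_2^\ast\lambda_2$ and $\mu\in\Gamma(L_i)$,
\begin{equation}
\label{eq:related}
\Delta_a(\Phi_i^\ast\mu)=\Phi_i^\ast\{\lambda_i,\mu\}_i,\qquad T\varphi_i\circ\calX_a=\calX_{\lambda_i}\circ\varphi_i.
\end{equation}
Moreover $\dim M=\dim M_1+\dim M_2+1$ and, for all $x\in M$,
\begin{equation}
\label{eq:fibers}
\ker T_x\varphi_1=\{\calX_{a,x}:a\in\calP_2\},\qquad\ker T_x\varphi_2=\{\calX_{a,x}:a\in\calP_1\}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity in~\eqref{eq:related} follows from~\ref{it:commute} because $\Phi_i$ is a Jacobi morphism.
The second is obtained by taking symbols, and it gives the inclusions $\supset$ in~\eqref{eq:fibers}.

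By~\ref{it:transverse}, $\calH_i$ has rank $\dim M-1-\dim M_i$.
By~\ref{it:orthogonal}, the two ranks add up to $\dim M-1$.
This gives the dimension formula, so $\ker T_x\varphi_1$ has the same dimension $\dim M_2+1$ as $J^1_{\varphi_2(x)}L_2$.
By symmetry it remains to show that $j^1_{\varphi_2(x)}\lambda\mapsto\calX_{\Phi_2^\ast\lambda,x}$ is injective.
Trivialize $L$ by the pull-back of a frame of $L_2$, so that $a:=\Phi_2^\ast\lambda$ is the function $\lambda\circ\varphi_2$.
If $\calX_{a,x}=0$, then~\eqref{eq:contact_formulas} shows that $a(x)=0$ and that $\rmd_xa$ vanishes on $\calH_x$.
It also vanishes on $\ker T_x\varphi_2$, so $\rmd_xa=0$ by~\ref{it:transverse}.
As $\varphi_2$ is a submersion, $j^1_{\varphi_2(x)}\lambda=0$.
\end{proof}

\section{Characteristic Leaf Correspondence}
\label{sec:correspondence}

Throughout this section,~\eqref{eq:CDP} is a full contact dual pair.
Theorems~\ref{theor:I} and~\ref{theor:II} match the leaves of the two legs and relate the structures on them.
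Theorem~\ref{theor:III} compares their transversals.
In each subsection the statements come first and the proofs last.

\subsection{Corresponding Leaves and Their Structures}

\begin{theorem}[\textbf{Characteristic Leaf Correspondence I}]
\label{theor:I}
The singular distribution $\calD:=\ker T\varphi_1+\ker T\varphi_2$ is smooth and integrable in the sense of Stefan and Sussmann.
If $\varphi_1$ and $\varphi_2$ have connected fibers, then the equalities
\[
\varphi_1^{-1}(\calS_1)=\calS=\varphi_2^{-1}(\calS_2)
\]
define bijections between the leaves $\calS$ of $\calD$, the characteristic leaves $\calS_1$ of $M_1$, and the characteristic leaves $\calS_2$ of $M_2$.
Corresponding leaves have equal codimensions, and $\dim\calS_1\equiv\dim\calS_2\pmod 2$.
\end{theorem}

In the remaining statements the fibers are connected and $\calS,\calS_1,\calS_2$ are corresponding leaves.
Put $\ell:=L|_\calS$ and $\ell_i:=L_i|_{\calS_i}$.
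We keep the name $\Phi_i$ for the restricted map $\ell\to\ell_i$, and write $\theta|_\calS$ for the pull-back of $\theta$ to $\calS$.

\begin{theorem}[\textbf{Characteristic Leaf Correspondence II}]
\label{theor:II}
Exactly one of the following cases occurs.
\begin{enumerate}[label=(\arabic*)]
\item Both leaves $\calS_i$ are contact, with forms $\theta_i$, and
\begin{equation}
\label{eq:relation_contact}
\theta|_\calS=\Phi_1^\ast\theta_1+\Phi_2^\ast\theta_2.
\end{equation}
\item Both leaves $\calS_i$ are l.c.s., with structures $(\nabla^i,\omega_i)$.
There is a unique connection $\nabla$ on $\ell$ such that
\begin{equation}
\label{eq:connection}
\nabla_{\calX_{\Phi_i^\ast\lambda}}\circ\Phi_i^\ast=\Phi_i^\ast\circ\nabla^i_{\calX_\lambda}\qquad\text{for all }\lambda\in\Gamma(L_i),\ i=1,2.
\end{equation}
It is flat, it is the pull-back of both $\nabla^1$ and $\nabla^2$, and
\begin{equation}
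\label{eq:relation_lcs}
\rmd_\nabla(\theta|_\calS)=\Phi_1^\ast\omega_1+\Phi_2^\ast\omega_2.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theor:I}]
By~\eqref{eq:fibers}, $\calD_x=\{\calX_{a,x}:a\in\calP\}$, so $\calD$ is smooth.
By~\eqref{eq:related}, $T\varphi_i$ maps $\calD$ onto the characteristic distribution $\calC_i$ of $M_i$.
Since $\calD$ contains $\ker T\varphi_i$,
\begin{equation}
\label{eq:D}
\calD=(T\varphi_i)^{-1}\calC_i.
\end{equation}
As $\varphi_i$ is a submersion, the preimage $\varphi_i^{-1}(\calS_i)=M\times_{M_i}\calS_i$ of a leaf is therefore an immersed integral manifold of $\calD$, of the same codimension as $\calS_i$.
These preimages cover $M$, so $\calD$ is integrable.

Let the fibers be connected.
Then $\varphi_i^{-1}(\calS_i)$ is connected, because its projection to $\calS_i$ is an open surjection with connected fibers.
Conversely, any two points of a connected integral manifold of $\calD$ are joined by a chain of flow lines of the $\calX_a$, $a\in\calP$, since these fields span its tangent spaces.
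By~\eqref{eq:related} the chain projects into a single leaf of $M_i$.
So, for either value of $i$, the sets $\varphi_i^{-1}(\calS_i)$ are exactly the maximal connected integral manifolds of $\calD$.
This gives the bijections.
Finally, if $k$ is the common codimension, then $\dim\calS_1+\dim\calS_2=\dim M-1-2k$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:II}]
The dichotomy follows from Theorem~\ref{theor:I} and Proposition~\ref{prop:Kirillov}.
It suffices to check each identity on the vector fields $\calX_a$ and $\calX_b$, where $a=\Phi_1^\ast\lambda_1+\Phi_2^\ast\lambda_2$ and $b=\Phi_1^\ast\mu_1+\Phi_2^\ast\mu_2$, because these fields span $T\calS$.
All computations take place along $\calS$.

(1) By~\eqref{eq:related} and~\eqref{eq:contact_leaf}, $(\Phi_i^\ast\theta_i)(\calX_a)=\Phi_i^\ast\lambda_i$.
The sum over $i$ is $a=\theta(\calX_a)$.

(2) By~\eqref{eq:related} and~\eqref{eq:lcs_leaf}, the pull-back connection $\Phi_i^\ast\nabla^i$ satisfies
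\[
(\Phi_i^\ast\nabla^i)_{\calX_a}\Phi_i^\ast\mu=\Phi_i^\ast\{\lambda_i,\mu\}_i=\Delta_a(\Phi_i^\ast\mu).
\]
Two derivations with the same symbol that agree on a local frame are equal, so $(\Phi_i^\ast\nabla^i)_{\calX_a}=\Delta_a$ for both $i$.
Hence the two pull-backs are one flat connection $\nabla$.
It satisfies~\eqref{eq:connection}, and it is the only solution because~\eqref{eq:connection} prescribes each $\nabla_{\calX_{\Phi_i^\ast\lambda}}$ on a local frame.
Finally,
\begin{align*}
(\rmd_\nabla\theta)(\calX_a,\calX_b)&=\Delta_ab-\Delta_ba-\theta[\calX_a,\calX_b]=\{a,b\}\\
&=\Phi_1^\ast\{\lambda_1,\mu_1\}_1+\Phi_2^\ast\{\lambda_2,\mu_2\}_2=(\Phi_1^\ast\omega_1+\Phi_2^\ast\omega_2)(\calX_a,\calX_b).\qedhere
\end{align*}
\end{proof}

\subsection{Transversals to Corresponding Leaves}

\begin{theorem}[\textbf{Characteristic Leaf Correspondence III}]
\label{theor:III}
For $i=1,2$, let $x_i$ be any point of $\calS_i$ and let $Q_i$ be any transversal at $x_i$.
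\begin{enumerate}[label=(\arabic*)]
\item\label{it:III_gauge} For every frame of $L_2|_{Q_2}$ there are an identification $\Psi$ and a function $f$ on $Q_2$ such that $\bbD\Psi(\calL_{Q_1})=\calR_f(-\calL_{Q_2})$.
\item\label{it:III_some} The transversal $Q_1$ is anti-isomorphic to some transversal $Q_2'$ at $x_2$.
\item\label{it:III_lcs} If the leaves are l.c.s., then $Q_1$ is anti-isomorphic to $Q_2$ itself.
\end{enumerate}
\end{theorem}

By~\ref{it:III_some} and symmetry, the transverse structures occurring at $x_1$ are, up to isomorphism, exactly the opposites of those occurring at $x_2$.

\begin{remark}
\label{rem:homogeneous}
At a contact leaf the transverse structure is described, in a suitable frame, by a homogeneous Poisson structure $(\pi,Z)$, see~\cite{DLM,Vi} and~\cite[Section~2.3]{Sc}:
\[
\calL_Q=\{(\pi^\sharp\alpha-hZ,\,h;\ \alpha(Z),\,\alpha):h\in\bbR,\ \alpha\in T^\ast Q\}.
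\]
Passing to the opposite replaces $(\pi,Z)$ by $(-\pi,Z)$.
The substitution $\beta=\alpha-h\,\rmd f$ in~\eqref{eq:gauge} shows that $\calR_f$ replaces $(\pi,Z)$ by $(\pi,Z-\pi^\sharp\rmd f)$.
So~\ref{it:III_gauge} says that, in corresponding frames,
\[
\pi_1=-\pi_2,\qquad Z_1=Z_2+\pi_2^\sharp\rmd f.
\]
A Hamiltonian ambiguity of this kind in the homogeneity vector field is familiar from~\cite{DLM}.
\end{remark}

The next example shows that $f$ cannot be removed from~\ref{it:III_gauge}, that is,~\ref{it:III_lcs} fails for contact leaves.
It is not used in the proof.

\begin{example}[\textbf{Transversals that are not anti-isomorphic}]
\label{ex:counterexample}
On $T^\ast\bbR^4$ take positions $u_1,u_2,s,t$ and momenta $p_1,p_2,\sigma,\tau$, with $\{p_i,u_i\}=\{\sigma,s\}=\{\tau,t\}=1$.
Set
\[
\xi_1=\sigma,\qquad\eta_1=e^s\tau,\qquad\xi_2=-\sigma-t\tau,\qquad\eta_2=\tau.
\]
Up to order, the only non-zero brackets among the eight functions $u_i,p_i,\xi_i,\eta_i$ are $\{p_i,u_i\}=1$ and $\{\xi_i,\eta_i\}=\eta_i$.
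Let
\[
M=\{p_1=1,\ p_2>0\},\qquad\theta=\rmd u_1+p_2\,\rmd u_2+\sigma\,\rmd s+\tau\,\rmd t.
\]
Functions on $M$ extend uniquely to functions on $\{p_1,p_2>0\}$ of degree one in the momenta, and the Jacobi bracket of $\theta$ becomes the canonical Poisson bracket.
Let $M_1=M_2=\bbR^3$, with coordinates $(u,\xi,\eta)$ and trivial line bundles, and define
\[
\Phi_i^\ast g:=p_i\,g(u_i,\xi_i/p_i,\eta_i/p_i).
\]
By the chain rule, $\{\calP_1,\calP_2\}=0$, and both $\Phi_i$ are Jacobi morphisms for the bracket
\[
\{g,g'\}=(g-Yg)\,g'_u-(g'-Yg')\,g_u+\eta\,(g_\xi g'_\eta-g_\eta g'_\xi),\qquad Y:=\xi\partial_\xi+\eta\partial_\eta.
\]

The maps $(\varphi_1,u_2,s,t,p_2)$ and $(\varphi_2,u_1,s,t,p_2)$ are diffeomorphisms $M\to\bbR^6\times\bbR_{>0}$, so the $\varphi_i$ are surjective submersions with connected fibers.
The vector fields $\partial_{u_2}\in\ker T\varphi_1$ and $\partial_{u_1}\in\ker T\varphi_2$ are transverse to $\calH$, which gives~\ref{it:transverse}.
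By~\eqref{eq:contact_formulas}, $\calH_{1,x}^\perp$ consists of the vectors $\calX_{a,x}$ with $a\in\calP_1$ and $a(x)=0$.
These lie in $\calH_{2,x}$ by~\ref{it:commute}, and both spaces have dimension $3$, which gives~\ref{it:orthogonal}.
So we have a full contact dual pair with connected fibers.

Along the $u$-axis $\calX_g=g\,\partial_u$, so this axis is a contact leaf of each $M_i$.
The two axes correspond, since both have preimage $\{\sigma=\tau=0\}$.
For $c\in\bbR$, let $Q^c$ be the transversal at the origin cut out by $g_c:=u-c\xi$.
If $j^1_y(\lambda|_{Q^c})=0$, then $j^1_y\lambda$ is a multiple of $j^1_yg_c$.
Hence the elements of $\calL_{Q^c}$ with zero jet component are the multiples of $(\Delta_{g_c},0)$, where
\[
\Delta_{g_c}=u\partial_u+\xi\partial_\xi+(1-c)\eta\partial_\eta-\one
\]
and $\one$ is the identity derivation.
Consequently
\[
\{y\in Q^c:(\one,0)\in\calL_{Q^c,y}\}=\{y\in Q^c:\xi=(1-c)\eta=0\}.
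\]
This set is a point for $c=0$ and a line for $c=1$.
The condition $(\one,0)\in\calL_{Q,y}$ is preserved by every $\bbD\Psi$ and by passing to the opposite.
So $Q^0\subset M_1$ and $Q^1\subset M_2$ are not anti-isomorphic.
\end{example}

\begin{remark}
Example~\ref{ex:counterexample} contradicts the contact case of~\cite[Theorem~5.14]{BSTV}.
It also shows that two transversals to the same contact leaf need not be isomorphic, contrary to~\cite[Proposition~5.13(2)]{BSTV}.
In addition, the proof of that theorem needs $\theta$ to vanish on a submanifold $Q\subset M$, but arranges this at one point only.
Producing such a $Q$ is the main step below.
\end{remark}

The proof of Theorem~\ref{theor:III} rests on the following computation.

\begin{lemma}
\label{lem:slice}
Let $Q\subset M$ be a submanifold which each $\varphi_i$ maps diffeomorphically onto a submanifold $Q_i\subset M_i$, and identify $L_i|_{Q_i}$ with $L|_Q$ through $\Phi_i$.
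If $\theta|_Q=\rmd f$ in some frame of $L$, then $\calL_{Q_1}=\calR_f(-\calL_{Q_2})$ in that frame.
In particular, $\calL_{Q_1}=-\calL_{Q_2}$ if $\theta|_Q=0$.
\end{lemma}

\begin{proof}
Fix $y\in Q$.
Writing $a=a_1+a_2$ with $a_i=\Phi_i^\ast\lambda_i$, we claim that
\begin{equation}
\label{eq:slice}
\calL_{Q_i,y}=\left\{\big((\Delta_a)_y,\,j^1_y(a_i|_Q)\big):a_1\in\calP_1,\ a_2\in\calP_2,\ \calX_{a,y}\in T_yQ\right\}.
\end{equation}
By symmetry let $i=1$.
If $\calX_{a,y}\in T_yQ$, then by~\eqref{eq:related} $\calX_{\lambda_1}$ is tangent to $Q_1$ at $\varphi_1(y)$, and the displayed pair is the element of~\eqref{eq:transverse} defined by $\lambda_1$.
Conversely, suppose that $\calX_{\lambda_1}$ is tangent to $Q_1$ at $\varphi_1(y)$, and lift this vector to $v\in T_yQ$.
Then $v-\calX_{a_1,y}\in\ker T_y\varphi_1$, so by~\eqref{eq:fibers} we have $v=\calX_{a_1+a_2,y}$ for some $a_2\in\calP_2$.
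This proves~\eqref{eq:slice}.

For $a$ as in~\eqref{eq:slice}, write $(\Delta_a)_y=(v,h)$.
Restrict~\eqref{eq:contact_formulas} to $Q$, where $\theta=\rmd f$ and $\rmd\theta=0$.
Since $v=\calX_{a,y}\in T_yQ$ and $h=-E(a)(y)$, this gives
\[
j^1_y(a_1|_Q)+j^1_y(a_2|_Q)=j^1_y(a|_Q)=(\rmd f(v),\,-h\,\rmd f).
\]
The lemma follows by comparing with~\eqref{eq:gauge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:III}]
Choose $x\in\varphi_1^{-1}(x_1)$, so that $\varphi_2(x)\in\calS_2$.
A finite composition of Hamiltonian flows is a local Jacobi automorphism of $M_2$ taking $x_2$ to $\varphi_2(x)$, and it transports transversals together with their structures.
So we may assume that $x_2=\varphi_2(x)$, and we work with germs at $x$.

Let $k$ be the codimension of $\calS$.
Call a submanifold $Q\ni x$ a \emph{slice} if $T_xQ\oplus T_x\calS=T_xM$.
By~\eqref{eq:D}, $\varphi_i$ maps a slice diffeomorphically onto a transversal at $x_i$.
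If the slice lies in $\varphi_i^{-1}(Q_i)$, this transversal is $Q_i$, for dimension reasons.

Let $\mu$ be any frame of $L_2$ near $x_2$, and trivialize $L$ by $\Phi_2^\ast\mu$.
The Reeb vector field $E=\calX_{\Phi_2^\ast\mu}$ is tangent to the fibers of $\varphi_1$, and hence to $\calS$.

\smallskip
\ref{it:III_gauge}
By~\eqref{eq:related}, the differential of $(\varphi_1,\varphi_2)$ maps $T_x\calS$ onto $T_{x_1}\calS_1\times T_{x_2}\calS_2$, which is a complement of $T_{x_1}Q_1\times T_{x_2}Q_2$.
Therefore
\[
W:=\varphi_1^{-1}(Q_1)\cap\varphi_2^{-1}(Q_2)
\]
is a submanifold, with $T_xW+T_x\calS=T_xM$ and $\dim W=\dim M-\dim\calS_1-\dim\calS_2=2k+1$.
Choose a complement $V\subset T_xW$ of $T_x\calS$ in $T_xM$, and put
\[
A:=\{v\in\calH_x:\rmd\theta(v,T_x\calS)=0\}.
\]
The map $v\mapsto\iota_v\rmd\theta$ identifies $\calH_x$ with the annihilator of $E_x$, and $E_x\in T_x\calS$.
So it identifies $A$ with the annihilator of $T_x\calS$, that is, with $V^\ast$.
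Moreover $A$ is orthogonal to $\calH_{1,x}+\calH_{2,x}\subset T_x\calS$, so condition~\ref{it:orthogonal} gives
\[
A\subset\calH_{2,x}\cap\calH_{1,x}\subset T_xW\cap T_x\calS.
\]
Thus $\rmd\theta$ vanishes on $A$ and pairs $A$ perfectly with $V$.
In other words, $V\oplus A$ is a symplectic subspace of $T_xW$ in which $A$ is Lagrangian.

Take a submanifold of $W$ with tangent space $V\oplus A$ at $x$.
It is symplectic for $\rmd\theta$ near $x$.
In a Darboux chart centered at $x$, a linear Lagrangian complement of $A$ gives a Lagrangian submanifold $Q$ with $T_xQ\cap A=0$.
Since $(V\oplus A)\cap T_x\calS=A$ and $\dim Q=k$, the submanifold $Q\subset W$ is a slice.
As $\rmd\theta|_Q=0$, we have $\theta|_Q=\rmd f$ for a function $f$ with $f(x)=0$.
Lemma~\ref{lem:slice} now gives~\ref{it:III_gauge}, with $\Psi=\Phi_2|_Q\circ(\Phi_1|_Q)^{-1}$.

\smallskip
\ref{it:III_some}
Let $\rho_t$ be the flow of $E$, and define $F:Q\to M$ by $F(y):=\rho_{-f(y)}(y)$.
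The flow preserves $\theta$, and $\theta(E)=1$, so
\[
F^\ast\theta=\theta|_Q-\rmd f=0.
\]
Also $F(x)=x$ and $T_xF(v)=v-\rmd f(v)E_x$, with $E_x\in T_x\calS$.
Hence $Q':=F(Q)$ is a slice on which $\theta$ vanishes.
It lies in $\varphi_1^{-1}(Q_1)$, because $\rho_t$ preserves $\varphi_1$.
By Lemma~\ref{lem:slice}, $Q_1$ is anti-isomorphic to $Q_2':=\varphi_2(Q')$.

\smallskip
\ref{it:III_lcs}
If $\calS_2$ is l.c.s., choose the frame $\mu$ so that the covariant derivative of $\mu|_{\calS_2}$ vanishes at $x_2$.
Then $\calX_{\mu,x_2}=0$ by~\eqref{eq:lcs_leaf}.
So $E_x$ lies in the kernels of both $T_x\varphi_1$ and $T_x\varphi_2$, and hence in $T_xW$.
As $\iota_E\rmd\theta=0$ and $\dim W=2k+1$, we get $T_xW=(V\oplus A)\oplus\bbR E_x$.
Thus $\theta|_W$ is a contact form near $x$, and its Reeb vector field equals $E_x$ at $x$.
Repeat the construction in~\ref{it:III_some} with the flow of this vector field.
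The resulting slice $Q'$ satisfies $\theta|_{Q'}=0$ and lies in $W$, so it projects onto both $Q_1$ and $Q_2$.
Lemma~\ref{lem:slice} completes the proof.
\end{proof}

\end{document}
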